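\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Sharp norm-variation of cubic ergodic averages]{A short proof of sharp norm-variation bounds for cubic ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the cubic ergodic averages of bounded functions along $d$ commuting transformations have bounded $\varrho$-variation in $L^p$ for all $\varrho\ge\max\{2,p\}$. This range is optimal and contains the one found by Durcik and \v{S}kreb. The proof is short and elementary. It replaces singular integral estimates by an explicit bounded energy whose decrements dominate the squared increments of the averages.
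\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and consider pairwise commuting measure-preserving maps $T_1,\dots,T_d$ of a probability space $(X,\mathcal F,\mu)$, not necessarily invertible. Put
\[Q_0=\{0,1\}^d,\qquad Q=Q_0\setminus\{0\},\qquad j\odot s=(j_1s_1,\dots,j_ds_d),\]
and for a vector $s$ of non-negative integers write $U^sf=f\circ T_1^{s_1}\cdots T_d^{s_d}$. The cubic averages of a tuple $\bff=(f_j)_{j\in Q}$ of complex-valued functions on $X$ are
\begin{equation}\label{cubic}
M_n(\bff)=\frac1{n^d}\sum_{s\in\{0,\dots,n-1\}^d}\ \prod_{j\in Q}U^{j\odot s}f_j .
\end{equation}
Our main result determines the exponents for which their norm-variation is bounded.

\begin{theorem}\label{thm:main}
Suppose that $1\le p<\infty$ and $\varrho\ge\max\{2,p\}$. Then
\begin{equation}\label{main}
\sum_{i=1}^I\|M_{n_i}(\bff)-M_{n_{i-1}}(\bff)\|_{L^p(X)}^{\varrho}\le C
\end{equation}
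for every system as above, all positive integers $n_0<\dots<n_I$, and all tuples with $\|f_j\|_{L^\infty(X)}\le1$, where $C$ depends only on $d$ and $\varrho$. If $0<\varrho<\max\{2,p\}$, no such constant exists.
\end{theorem}

Durcik and \v{S}kreb \cite[Theorem 1.1]{DS} proved \eqref{main} in this range for $d=1$, and for $d\ge2$ in the smaller range
\[\varrho>\max\{2,\,p(2^d-1)/2^{d-1}\}.\]
They also raised the question of sharp bounds. The case $d=1$ goes back to Jones, Ostrovskii, and Rosenblatt \cite{JOR}. Mean convergence of \eqref{cubic}, which follows from \eqref{main}, is due to Bergelson \cite{B} and Host and Kra \cite{HK} when the transformations coincide, and to Austin \cite{A} and Host \cite{H} in general; see also Chu \cite{C}.

A parallel line of work concerns the averages $n^{-1}\sum_{k<n}\prod_{l=1}^d f_l\circ T_l^k$, whose mean convergence is Tao's theorem \cite{T}. Their $\varrho$-variation in $L^2$ was bounded in \cite{DKST} for $d=2$ and $\varrho\ge2$, in \cite{DST3} for $d=3$ and $\varrho>4$, and recently in \cite{vD} for every $d$ and $\varrho>2^{d-1}$. These papers work on Euclidean space and then transfer their estimates to $X$.

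So does \cite{DS}. It decomposes the indicator function of a cube into smooth pieces, separates long and short jumps, and reduces both by Khintchine's inequality to the singular Brascamp--Lieb estimates of \cite{DT,DST}. We need none of these steps. We work directly on $X$, and the only result we quote beyond basic real analysis is Herglotz's theorem.

It is convenient to let the sides of the cube grow one at a time. For $\bn\in\N^d$, where $\N=\{1,2,\dots\}$, set $[\bn]=\prod_{l=1}^d\{0,\dots,n_l-1\}$ and
\[M_{\bn}(\bff)=\frac1{n_1\cdots n_d}\sum_{s\in[\bn]}\ \prod_{j\in Q}U^{j\odot s}f_j .\]
We order $\N^d$ coordinatewise, abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p(X)}$, and put $q=2^d/(2^d-1)$. In the next statement $\mu$ need not be finite.

\begin{theorem}\label{thm:box}
Let $T_1,\dots,T_d$ be commuting measure-preserving maps of a measure space, and suppose that $\|f_j\|_{2^d}\le1$ for $j\in Q$. Let $r=q$, or let $r=2$ and assume in addition that $\|f_j\|_\infty\le1$ for $j\in Q$. Then every chain $\bn^0\le\dots\le\bn^I$ in $\N^d$ satisfies
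\[\sum_{i=1}^I\|M_{\bn^i}(\bff)-M_{\bn^{i-1}}(\bff)\|_r^2\le C_d .\]
For real-valued functions one may take $C_d=d\cdot300^d$.
\end{theorem}

We prove Theorem \ref{thm:box} in Section \ref{sec:energy} by writing down a bounded energy that decreases in each side length. Controlling entangled forms by telescoping and positivity is an idea of Kova\v{c} \cite{K1,K2}, developed in the continuous setting in \cite{D,DKST,DT}. The closest antecedent of our energy is the dyadic Bellman function of \cite{K1}, a linear combination of averaged forms built by induction. For one transformation, the domination of squared increments by increments of a monotone spectral quantity is the spectral regularization of Talagrand and of Lifshits and Weber \cite{LW}.

Two observations make the present argument short. First, the regularization can be done with \emph{non-negative} weights that dominate the ergodic averaging kernels. The same weights can therefore be used in all $d$ directions, and for jumps of any length. Second, a weighted sum of cubic correlations over relabelings of the vertices is positive definite in every direction at once. This replaces the inductive symmetrization of \cite{K1,DT}.

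In Section \ref{sec:exponents} we deduce Theorem \ref{thm:main} from the case $r=2$. The case $r=q$ is not needed for this. We include it because it costs one line and gives a stronger form of the Euclidean estimate \cite[Theorem 1.2]{DS}.

\section{Proof of Theorem \ref{thm:box} using a monotone energy}
\label{sec:energy}

By multilinearity and the triangle inequality in $\ell^2(L^r)$, we may take all $f_j$ real-valued. We fix $\bff$ and write $M_\bn=M_\bn(\bff)$. We will construct a function $\En:\N^d\to[-5^d,5^d]$ such that
\begin{equation}\label{step}
\|M_\bn-M_\bm\|_r^2\le 25\cdot60^{d-1}\big(\En(\bm)-\En(\bn)\big)
\end{equation}
whenever $\bm\le\bn$ differ in at most one coordinate.

This suffices. For arbitrary $\bm\le\bn$, raise the $d$ coordinates one after another. The triangle and Cauchy--Schwarz inequalities then give \eqref{step} with an extra factor $d$. Along a chain the right-hand sides telescope, and their sum is at most $d\cdot25\cdot60^{d-1}\cdot2\cdot5^d\le d\cdot300^d$.

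\subsection{One transformation: the weights}

\begin{lemma}\label{lem:weights}
There are numbers $w_n(k)\ge0$, defined for integers $n\ge1$ and $k\ge0$, such that
\begin{equation}\label{weights}
\sum_{k\ge0}w_n(k)=1,\qquad w_n(k)\ge\frac1{60n}\quad\text{for }0\le k<n,
\end{equation}
and the following holds. If $V$ is a linear isometry of a real Hilbert space and $E_n=n^{-1}\sum_{k=0}^{n-1}V^k$, then for all vectors $h$ and all $m\le n$,
\begin{equation}\label{onedim}
\|(E_n-E_m)h\|^2\le25\sum_{k\ge0}\big(w_m(k)-w_n(k)\big)\langle h,V^kh\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Define $w_n(k)$ as the coefficients of the cosine series
\begin{equation}\label{series}
\phi_n(\theta):=\frac1{1+n\theta}=\sum_{k\ge0}w_n(k)\cos k\theta,\qquad0\le\theta\le\pi .
\end{equation}
They are non-negative because $\phi_n$ is decreasing and convex, as in P\'olya's criterion \cite{P}. Indeed, $w_n(0)=\pi^{-1}\int_0^\pi\phi_n\ge\phi_n(\pi)\ge1/(5n)$, and for $k\ge1$ two integrations by parts give
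\begin{align*}
\frac\pi2k^2w_n(k)&=k^2\int_0^\pi\phi_n(\theta)\cos k\theta\,d\theta\\
&=-\phi_n'(\pi)(1-\cos k\pi)+\int_0^\pi\phi_n''(\theta)(1-\cos k\theta)\,d\theta .
\end{align*}
Both terms are non-negative and bounded in $k$. Hence \eqref{series} converges absolutely and uniformly, and $\theta=0$ gives $\sum_kw_n(k)=1$. If $1\le k<n$, then on $[0,1/n]$ we have $\phi_n''\ge n^2/4$ and $1-\cos k\theta\ge k^2\theta^2/3$. So the last integral is at least $k^2/(36n)$, and $w_n(k)\ge1/(18\pi n)$. This proves \eqref{weights}.

Herglotz's theorem \cite[Chapter I, \S7]{Ka} states that an even positive definite sequence $c:\Z\to\R$ has the form $c(k)=\int_{[0,\pi]}\cos k\theta\,d\nu(\theta)$ for a finite positive measure $\nu$. It applies to $c(k)=\langle h,V^{|k|}h\rangle$, because $c(k-k')=\langle V^kh,V^{k'}h\rangle$ for $k,k'\ge0$. Put $e_n(\theta)=n^{-1}\sum_{k=0}^{n-1}e^{\ii k\theta}$. The left-hand side of \eqref{onedim} equals $\int|e_n-e_m|^2\,d\nu$, and the right-hand side equals $25\int(\phi_m-\phi_n)\,d\nu$. It remains to compare the integrands.

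Summing the geometric series gives $|e_n(\theta)|\le\min\{1,\pi/(n\theta)\}\le(1+\pi)\phi_n(\theta)$, and so
\[|e_n(\theta)-e_m(\theta)|\le\frac{2(1+\pi)}{1+m\theta}.\]
On the other hand,
\begin{align*}
|e_n(\theta)-e_m(\theta)|&=\frac1{nm}\Big|\sum_{k=m}^{n-1}\sum_{k'=0}^{m-1}\big(e^{\ii k\theta}-e^{\ii k'\theta}\big)\Big|\\
&\le\frac{n-m}n\min\{2,n\theta\}\le\frac{3(n-m)\theta}{1+n\theta}.
\end{align*}
Multiplying the two bounds and using $6(1+\pi)<25$, we obtain
\[|e_n(\theta)-e_m(\theta)|^2\le\frac{25(n-m)\theta}{(1+m\theta)(1+n\theta)}=25\big(\phi_m(\theta)-\phi_n(\theta)\big).\qedhere\]
\end{proof}

\subsection{Several transformations: estimate \texorpdfstring{\eqref{step}}{(2.1)}}

Set $f_0=0$. For $a,b,j\in Q_0$, the vertex $a+j\odot(b-a)\in Q_0$ has $l$-th coordinate $a_l$ if $j_l=0$ and $b_l$ if $j_l=1$. With $s$ ranging over $\Z_{\ge0}^d$, define
\begin{align*}
\Gamma(s)&=\sum_{a,b\in Q_0}2^{a\cdot b}\int_X\prod_{j\in Q_0}U^{j\odot s}f_{a+j\odot(b-a)}\,d\mu,\\
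\En(\bn)&=\sum_{s}w_{n_1}(s_1)\cdots w_{n_d}(s_d)\,\Gamma(s).
\end{align*}
By H\"older's inequality each integral has absolute value at most $1$. Since $\sum_{a,b}2^{a\cdot b}=5^d$, we get $|\Gamma|\le5^d$, and then $|\En|\le5^d$ by \eqref{weights}.

The definitions of $M_\bn$ and $\En$ treat all coordinates alike. It is therefore enough to prove \eqref{step} for $\bm=(\bn',m)$ and $\bn=(\bn',n)$ with $m\le n$. A prime denotes the first $d-1$ coordinates of a vector. For $d=1$ the only such vector is the empty one, and empty products equal $1$. We use Lemma \ref{lem:weights} for the isometry $Vf=f\circ T_d$ of the real space $L^2(X)$.

\smallskip
\emph{The increment of the averages.} Separate the two faces of the cube by setting
\[g_{s'}=\prod_{j\in Q,\ j_d=0}U^{j\odot(s',0)}f_j,\qquad h_{s'}=\prod_{j\in Q,\ j_d=1}U^{j\odot(s',0)}f_j .\]
Since $V$ respects products and commutes with every $U^s$,
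\[M_\bn-M_\bm=\frac1{n_1\cdots n_{d-1}}\sum_{s'\in[\bn']}g_{s'}\cdot(E_n-E_m)h_{s'} .\]
We have $\|g_{s'}u\|_r\le\|u\|_2$ for every $u\in L^2(X)$. For $r=2$ this holds because $|g_{s'}|\le1$. For $r=q$ it is H\"older's inequality, as $(2^{d-1}-1)2^{-d}+1/2=1/q$. Put $W(s')=\prod_{l<d}w_{n_l}(s_l)$. Convexity of $\|\cdot\|_r^2$ and the lower bound in \eqref{weights} give
\begin{equation}\label{upper}
\|M_\bn-M_\bm\|_r^2\le60^{d-1}\sum_{s'}W(s')\,\|(E_n-E_m)h_{s'}\|_2^2 .
\end{equation}

\smallskip
\emph{The decrement of the energy.} Given $s'$, $a'$, $b'$, and $\epsilon\in\{0,1\}$, let
\[H_\epsilon=H_\epsilon^{s',a',b'}=\prod_{j'\in\{0,1\}^{d-1}}U^{(j'\odot s',0)}f_{(a'+j'\odot(b'-a'),\,\epsilon)} .\]
This is a product of $2^{d-1}$ functions in $L^{2^d}(X)$, so it lies in $L^2(X)$. In the integrals defining $\Gamma(s',k)$, the factors with $j_d=0$ multiply to $H_{a_d}$, and those with $j_d=1$ multiply to $V^kH_{b_d}$. Using $2^{a_db_d}=1+a_db_d$ and summing in $a_d$ and $b_d$, we find
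\[\Gamma(s',k)=\sum_{a',b'}2^{a'\cdot b'}\Big(\big\langle H_0+H_1,V^k(H_0+H_1)\big\rangle+\big\langle H_1,V^kH_1\big\rangle\Big).\]
The functions $H_\epsilon$ do not depend on $k$. Multiply this identity by $w_m(k)-w_n(k)$ and sum in $k$. By \eqref{onedim}, every inner product contributes a non-negative amount. Keep only the second one, and only for $a'=(0,\dots,0)$ and $b'=(1,\dots,1)$. There $2^{a'\cdot b'}=1$ and $H_1=h_{s'}$, so \eqref{onedim} yields
\[\|(E_n-E_m)h_{s'}\|_2^2\le25\sum_{k\ge0}\big(w_m(k)-w_n(k)\big)\Gamma(s',k).\]
Summing against the non-negative weights $W(s')$ gives
\begin{equation}\label{lower}
\sum_{s'}W(s')\,\|(E_n-E_m)h_{s'}\|_2^2\le25\big(\En(\bm)-\En(\bn)\big),
\end{equation}
all series being absolutely convergent. Together, \eqref{upper} and \eqref{lower} give \eqref{step}, and Theorem \ref{thm:box} is proved. \qed

\section{Other exponents: Proof of Theorem \ref{thm:main} using Theorem \ref{thm:box}}
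\label{sec:exponents}

Let $D_i=M_{n_i}(\bff)-M_{n_{i-1}}(\bff)$ and $u=\max\{2,p\}\le\varrho$. Since $\mu$ is a probability measure and $|D_i|\le2$,
\[\|D_i\|_p^\varrho\le\|D_i\|_u^\varrho\le2^{\varrho-u}\|D_i\|_u^u\le2^{\varrho-2}\|D_i\|_2^2 .\]
Also $\|f_j\|_{2^d}\le\|f_j\|_\infty\le1$. Theorem \ref{thm:box} with $r=2$ and $\bn^i=(n_i,\dots,n_i)$ now gives \eqref{main} with $C=2^{\varrho-2}C_d$.

\subsection{Sharpness}

The obstructions already occur for one transformation and come from standard martingale examples. Suppose that \eqref{main} holds for some $\varrho>0$. Take $T_l$ to be the identity for $l\ge2$, and take $f_j=1$ for all $j$ except $f_{(1,0,\dots,0)}=f$. Then $M_n(\bff)$ is the usual ergodic average of $f$ under $T_1$.

For an integer $N\ge2$, let $T_1$ be the rotation of $(\R/\Z)^{I+1}$ by $\omega=(N^{1-2k})_{k=1}^{I+1}$, and let $n_i=N^{2i}$. The average of length $n_i$ multiplies the character with frequency $\xi$ by $e_{n_i}(2\pi\xi\cdot\omega)$. If $\xi_k$ is the first non-zero coordinate of $\xi$, then $\xi\cdot\omega\sim\xi_kN^{1-2k}$ as $N\to\infty$. So the multiplier tends to $0$ for $k\le i$ and to $1$ for $k>i$. By density of trigonometric polynomials, $M_{n_i}(\bff)\to P_if$ in $L^p$, where $P_i$ integrates out $x_1,\dots,x_i$. Hence
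\[\sum_{i=1}^I\|P_if-P_{i-1}f\|_p^\varrho\le C\qquad\text{whenever }|f|\le1.\]
With $\sigma=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$, test this on the two functions
\[\frac12\prod_{k=1}^I\Big(1+\frac{\ii\,\sigma(x_k)}{\sqrt I}\Big)\qquad\text{and}\qquad\sum_{k=1}^I\sigma(x_k)\,\mathbf 1_{[(k-1)/I,\,k/I)}(x_{I+1}),\]
both bounded by $1$. For the first, each difference $P_if-P_{i-1}f$ has modulus at least $\frac12I^{-1/2}$. For the second, each difference has $L^p$ norm $I^{-1/p}$. Letting $I\to\infty$ forces $\varrho\ge2$ and $\varrho\ge p$, which completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Euclidean averages}

For functions on $\R^d$ with $\|f_j\|_{2^d}\le1$, consider
\[A_t(\bff)(x)=t^{-d}\int_{[0,t)^d}\prod_{j\in Q}f_j(x+j\odot s)\,ds .\]
Given $0<t_0<\dots<t_I$ and $\delta>0$, apply Theorem \ref{thm:box} with $r=q$, with $T_l$ the translation by $\delta$ in the $l$-th coordinate, and with cubes of side $n_i=\lceil t_i/\delta\rceil$. The map $s\mapsto\prod_{j\in Q}f_j(\cdot+j\odot s)$ is continuous from $\R^d$ to $L^q(\R^d)$, so the Riemann sums $M_{n_i}(\bff)$ converge to $A_{t_i}(\bff)$ in $L^q$ as $\delta\to0$. Therefore
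\[\sum_{i=1}^I\|A_{t_i}(\bff)-A_{t_{i-1}}(\bff)\|_{L^q(\R^d)}^2\le C_d .\]
By H\"older's inequality in $i$, the sum of the $q$-th powers of these norms is at most $C_d^{q/2}I^{1-q/2}$. This is \cite[Theorem 1.2]{DS}.

\end{document}
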